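\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\PNP}{$\mathsf{P}=\mathsf{NP}$}
\DeclareMathOperator{\cl}{cl}

\title{Enumerating maximal satisfiable subformulas\\ in 2-CNF and variants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been an open problem whether the maximal satisfiable subformulas of a 2-CNF formula, also known as its maximal signatures, can be enumerated in output-polynomial time. We give an incremental polynomial time algorithm, answering a question raised by Creignou et al. We do the same for formulas made of implications, unit clauses and negative clauses of any size. Together with the intractability of the Horn case, this classifies the problem on all classes of formulas defined by the numbers of positive and negative literals allowed in a clause.
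\end{abstract}

\section{Introduction}\label{sec:intro}

An inconsistent set of constraints can usually be repaired in many ways, and one often wants to see them all. For a propositional formula, the repairs are its \emph{maximal satisfiable subformulas} (MSSs), whose complements are the \emph{minimal correction sets}. They are enumerated in model-based diagnosis~\cite{Reiter}, in the analysis of infeasible formulas~\cite{LS} and in the debugging of ontologies~\cite{PS17}.

A formula may have exponentially many MSSs. We therefore look for \emph{output-polynomial} algorithms, whose running time is polynomial in the combined size of the input and the output~\cite{JYP}. A stronger requirement is \emph{incremental polynomial time}, in which the first $k$ solutions are found in time polynomial in $k$ and in the input size.

B\'erczi, Boros, \v{C}epek, Elbassioni, Ku\v{c}era and Makino~\cite{BBC} studied MSSs under the name of maximal signatures. They observed that an output-polynomial algorithm would decide satisfiability, so only classes with tractable satisfiability can be expected to admit one. The Horn and 2-CNF cases were posed as open problems at the 2022 Workshop on Enumeration Problems and Applications, and again by Creignou, Defrain, Olive and Vilmin~\cite{CDOV}. The latter authors obtained incremental polynomial time for systems of XOR-clauses, and polynomial delay when each XOR-clause has at most two variables. Very recently, Defrain, Jazeron and Makino~\cite{DJM} proved that Horn formulas admit no output-polynomial algorithm unless \PNP.

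In this paper we settle the 2-CNF case.

\begin{theorem}\label{thm:main}
The maximal satisfiable subformulas of a 2-CNF formula can be enumerated in incremental polynomial time.
\end{theorem}

We also identify a tractable class of Horn formulas with clauses of unbounded size.

\begin{theorem}\label{thm:ihs}
The maximal satisfiable subformulas can be enumerated in incremental polynomial time when each clause is a unit clause, an implication $\neg u\vee v$, or a clause with only negative literals.
\end{theorem}

Say that a clause has \emph{type} $(p,q)$ if it has $p$ positive and $q$ negative literals. A set of types is \emph{closed} if, along with $(p,q)$, it contains every $(p',q')$ with $\min(p,1)\le p'\le p$ and $\min(q,1)\le q'\le q$. This amounts to allowing repeated literals. Up to symmetry and trivial cases, the two theorems above cover every tractable closed set.

\begin{theorem}\label{thm:dich}
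Let $\Gamma$ be a closed set of types. The MSSs of formulas whose clauses have types in $\Gamma$ can be enumerated in incremental polynomial time in each of the following cases:
\begin{enumerate}[(i)]
\item all types have $p\ge1$, or all types have $q\ge1$;
\item all types have $p+q\le2$;
\item all types are $(1,0)$, $(1,1)$ or of the form $(0,q)$; or all are $(0,1)$, $(1,1)$ or of the form $(p,0)$.
\end{enumerate}
Otherwise there is no output-polynomial algorithm unless \PNP.
\end{theorem}

The negative part is due in essence to Schaefer~\cite{Schaefer} and to~\cite{DJM}. It needs Horn clauses with at most three literals, and we include a reduction for that case to keep the paper self-contained.

Our algorithms add clauses one at a time and repair a known solution after each addition. This is the scheme of Lawler, Lenstra and Rinnooy Kan~\cite{LLR}, also known as ordered generation~\cite{EGM}, and we run it as a saturation procedure in the manner of~\cite{SS,KBB}. As in the work of Bonamy et al.~\cite{BDHPR} on dominating sets, the possible repairs solve an instance from a simpler class, and their number is bounded by the size of the final output. Here the simpler instances have at most three clauses that are not implications. They lead to listing minimal directed cuts that leave some prescribed connections intact. We grow such cuts from the source, as Provan and Shier~\cite{PS96} do, but deciding whether even one exists is $\mathsf{NP}$-complete. The main point of the proof is that every dead end of the search is described by a constant number of other solutions.

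The paper is structured as follows. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:og} reduces Theorem~\ref{thm:main} to the simpler instances. Section~\ref{sec:cuts} solves the cut problem, and Section~\ref{sec:2cnf} completes the proof. Theorem~\ref{thm:ihs} is proved in Section~\ref{sec:variants} and Theorem~\ref{thm:dich} in Section~\ref{sec:limits}. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Formulas.}
A \emph{clause} is a non-empty set of literals with no complementary pair, and a \emph{formula} is a set of clauses. Empty, tautological and repeated clauses have no effect on the problem. A formula is in \emph{2-CNF} if its clauses have at most two literals. We write $P+c$ for $P\cup\{c\}$, and identify an assignment with its set of true variables. A formula \emph{entails} a literal if all its models make this literal true. In our classes satisfiability is decidable in polynomial time, so a satisfiable subformula can be extended greedily to an MSS.

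\begin{observation}\label{obs:sub}
Let $\Psi\subseteq\Phi$. If an MSS $S$ of $\Psi$ is contained in an MSS $S'$ of $\Phi$, then $S'\cap\Psi=S$. Hence distinct MSSs of $\Psi$ extend to distinct MSSs of $\Phi$.
\end{observation}

An \emph{implication} $\neg u\vee v$ is identified with the arc $uv$. We write $E(P)$ for the set of implications of $P$, viewed as a digraph on all the variables. A clause is \emph{positive} or \emph{negative} if all its literals are, and is then identified with its set of variables. Every vertex reaches itself. A variable $v$ is \emph{safe} in $P$ if the set of vertices that it reaches in $E(P)$ includes no negative clause of $P$. If $P$ consists of implications and negative clauses, then $v$ is safe exactly when $P$ has a model containing $v$. In that case, the set reached by $v$ is such a model.

\paragraph{Cuts.}
Let $s\ne t$ be vertices of a digraph $G$. An \emph{$s$--$t$ cut} is a set $X$ of arcs such that $s$ does not reach $t$ in $G-X$. Its \emph{source side} is the set of vertices reached by $s$ in $G-X$, and its \emph{sink side} is the set of vertices that reach $t$ in $G-X$. Minimality always refers to inclusion. Paths are simple and are identified with their vertex sets when convenient.

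A vertex set $W$ is \emph{rooted} if it contains $s$ and $s$ reaches all of $W$ in $G[W]$. For a rooted set $W$ avoiding $t$, let $A_t(W)$ be the set of vertices that reach $t$ in $G-W$. Let $X_t(W)$ be the set of arcs entering $A_t(W)$.

\begin{observation}\label{obs:cut}
The set $X_t(W)$ is a minimal $s$--$t$ cut with sink side $A_t(W)$, and its arcs have their tails in $W$. It is contained in every $s$--$t$ cut made of arcs leaving $W$. Every minimal $s$--$t$ cut equals $X_t(R)$, where $R$ is its source side.
\end{observation}

\begin{proof}
The tail of an arc entering $A_t(W)$ is in $W$, as otherwise it would be in $A_t(W)$. Each such arc lies on an $s$--$t$ path on which it is the only arc leaving $W$. This gives the first two statements. For the last one, the arcs leaving $R$ form an $s$--$t$ cut contained in the given cut.
\end{proof}

In particular, a minimal cut and its sink side determine each other.

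\paragraph{Enumeration.}
We denote the input size by $n$. An algorithm runs in \emph{incremental polynomial time} if at every moment the elapsed time is bounded by a fixed polynomial in $n$ and in the number $k$ of distinct solutions output so far. Our algorithms store their outputs and never print one twice.

\section{Ordered generation in 2-CNF formulas}\label{sec:og}

In this section we reduce Theorem~\ref{thm:main} to the following special instances.

\begin{definition}
An \emph{elementary instance} is a 2-CNF formula $\Psi=E\cup\{c,K,K'\}$ with a distinguished variable $b$, where:
\begin{itemize}
\item $E$ is a set of implications;
\item $c=\{a,b\}$ is a positive clause, possibly with $a=b$;
\item $K$ and $K'$ are negative clauses, and either $K'=K$ or $b$ does not reach all of $K'$ in $E$.
\end{itemize}
A \emph{candidate} is a set $X\subseteq E$ such that $\Psi\setminus X$ is an MSS of $\Psi$ that entails $b$.
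\end{definition}

The next statement is proved in Section~\ref{sec:2cnf}.

\begin{proposition}\label{prop:elem}
There is an incremental polynomial time algorithm that, given an elementary instance, outputs minimal correction sets of $\Psi$ contained in $E$, among which are all the candidates.
\end{proposition}

Let $\Phi$ be a 2-CNF formula. We maintain a list $\LL$ of MSSs of $\Phi$, initially containing one of them, and fix a model for each member. To \emph{record} a satisfiable subformula is to extend it to an MSS, and to output this MSS and add it to $\LL$ if it is new.

To \emph{normalize at} $S\in\LL$ is to swap the two literals of every variable that is true in the model of $S$. Then $S$ consists of implications and negative clauses. By maximality, every clause of $\Phi\setminus S$ is positive.

For all $S,S'\in\LL$ (possibly equal), all $c\in\Phi\setminus S$ and each literal $b$ of $c$, the algorithm normalizes at $S$ and performs the following steps once.
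\begin{enumerate}[(1)]
\item Record $E(S)+c$, which is satisfied by making every variable true.
\item For each $B\in\{E(S),\,S\cap S'\}$ in which $b$ is safe, each negative clause $K\in S$, and each $K'$ that is either $K$ or a negative clause of $B$, apply Proposition~\ref{prop:elem} to $\Psi=E(B)\cup\{c,K,K'\}$. Whenever a set $X$ is output, record $(B\setminus X)\cup\{c,K\}$ if this formula is satisfiable, and record $\Psi\setminus X$ otherwise.
\end{enumerate}

We say that a subformula is \emph{covered} if it is contained in a member of the final list $\LL$. We first add a clause to a covered formula in the case where one of its literals becomes forced.

\begin{lemma}\label{lem:forced}
Let $P$ be covered and let $c\in\Phi$. If $P+c$ is satisfiable and entails a literal of $c$, then $P+c$ is covered.
\end{lemma}

\begin{proof}
Let $S\in\LL$ contain $P$. We may assume $c\notin S$. Normalize at $S$ and write $c=\{a,b\}$, where $b$ is entailed. Either $a$ reaches $b$ in $E(P)$, or $a$ is not safe in $P$: otherwise the set reached by $a$ is a model of $P+c$ without $b$.

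Let $K_1,\dots,K_r$ be the negative clauses of $P$. If $a$ is not safe, order them so that $a$ reaches all of $K_1$. Put $P_j=E(P)\cup\{c,K_1,\dots,K_j\}$. Then $P_j$ entails $b$ for all $j\ge1$. We show by induction that every $P_j$ is covered. Step~(1) covers $P_0$.

Let $j\ge1$, $K=K_j$ and $K'=K_1$. If $j=1$, put $B=E(S)$. If $j>1$, take $S'\in\LL$ containing $P_{j-1}$ and put $B=S\cap S'$. In the latter case $b$ is safe in $B$, since $S'$ is satisfiable and entails $b$. So step~(2) considers $\Psi=E(B)\cup\{c,K,K'\}$.

The subformula $E(P)\cup\{c,K,K'\}$ of $\Psi$ is satisfiable and entails $b$. Extend it to an MSS $\Psi\setminus X$ of $\Psi$. Then $X$ is a candidate disjoint from $E(P)$. The set reached by $b$ in $E(B)\setminus X$ includes neither $K$ nor a negative clause of $B$. It is thus a model of $(B\setminus X)\cup\{c,K\}$. This formula is recorded, and it contains $P_j$.
\end{proof}

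The general case reduces to several forced steps.

\begin{lemma}\label{lem:free}
Let $P$ be covered and let $c\in\Phi$. If $P+c$ is satisfiable, then it is covered.
\end{lemma}

\begin{proof}
Again let $P\subseteq S\in\LL$ with $c\notin S$, normalize at $S$, and write $c=\{a,b\}$. We may assume that $P$ is maximal among the subsets of $S$ for which $P+c$ is satisfiable. By Lemma~\ref{lem:forced}, we may also assume that $P+c$ entails neither $a$ nor $b$. The sets $R_a$ and $R_b$ reached by $a$ and $b$ in $E(P)$ are then models of $P+c$, and $b\notin R_a$.

As $S+c$ is unsatisfiable, there is a clause $r\in S\setminus P$. By maximality, $R_a$ falsifies $r$, so $r$ has a negative literal on a variable of $R_a$. Let $D$ be the set of arcs of $P$ from $R_b\setminus R_a$ to $R_a$, and put $P'=(P\setminus D)+r\subseteq S$.

The set $R_b\setminus R_a$ is a model of $P'+c$. Moreover, $P'+c$ entails $b$. Indeed, $a$ reaches all of $R_a$ without using $D$. A model of $P'+c$ containing $a$ would therefore satisfy $D$, and hence $P+r+c$, contrary to maximality. By Lemma~\ref{lem:forced}, $P'+c$ is covered, and so is $(P\setminus D)+c$.

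Now add the arcs of $D$ back one at a time. Let $pq\in D$. In $E(P)\setminus D$, the vertex $a$ reaches $q$. Also $b$ reaches $p$, because a path ending outside $R_a$ avoids $R_a$. Hence, once $pq$ is added, the current formula entails $q$, which is a literal of the added clause. Lemma~\ref{lem:forced} therefore applies at each addition.
\end{proof}

\begin{theorem}\label{thm:reduction}
Given Proposition~\ref{prop:elem}, the algorithm above enumerates the MSSs of $\Phi$ in incremental polynomial time.
\end{theorem}

\begin{proof}
Adding the clauses of any MSS one by one, Lemma~\ref{lem:free} shows that it is covered, so it belongs to $\LL$. When $|\LL|=k$, at most $k^2n^{O(1)}$ calls to Proposition~\ref{prop:elem} have started. The formula recorded for $X$ contains $\Psi\setminus X$. By Observation~\ref{obs:sub}, each call has thus produced at most $k$ recorded outputs, and has used time polynomial in $n$ and $k$.
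\end{proof}

\section{Guarded cuts in directed graphs}\label{sec:cuts}

This section is about digraphs only. We fix a digraph $G$, vertices $s,t,t',x,z$, and a set $Z$ of at most two vertices. We assume that $s\notin\{t,t'\}$, and that $t=t'$ or $x=t$. A set $X$ of arcs is
\begin{itemize}
\item \emph{blocking} if, in $G-X$, $s$ fails to reach $t$, or $s$ fails to reach $t'$, or $x$ fails to reach $t$;
\item \emph{tight} if it is both a minimal $s$--$t$ cut and a minimal $s$--$t'$ cut, and $x$ reaches $t$ in $G-X$;
\item \emph{guarded} if every vertex of $Z$ reaches $z$ in $G-X$.
\end{itemize}
A tight set is a minimal blocking set, and subsets of guarded sets are guarded.

We are also given a family $\C$ of arc sets, closed under supersets and with a polynomial-time membership test, such that
\begin{enumerate}[(C1)]
\item every blocking set belongs to $\C$;
\item every guarded member of $\C$ is blocking.
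\end{enumerate}
Let $\M$ be the family of minimal members of $\C$. These conditions give the following at once.

\begin{observation}\label{obs:M}
Every guarded minimal blocking set belongs to $\M$. If $X$ is tight and $M\in\M$ is a proper subset of $X$, then $M$ is not guarded.
\end{observation}

\begin{theorem}\label{thm:cuts}
There is an incremental polynomial time algorithm that outputs members of $\M$, among which are all the guarded tight cuts.
\end{theorem}

We approach a tight cut by growing a rooted set inside its source side. Tightness is never lost on the way.

\begin{lemma}\label{lem:below}
Let $X^*$ be tight, with source side $R^*$, and let $W\subseteq R^*$ be rooted. Then $X=X_t(W)$ is tight, and its source side is contained in $R^*$.
\end{lemma}

\begin{proof}
The sink side $A_t(W)$ contains $A^*=A_t(R^*)$, and hence $x$. A path from $s$ in $G-X$ avoids $A^*$, so it uses no arc of $X^*$. This proves the claim on the source side, and shows that $X$ is an $s$--$t'$ cut.

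Let $f\in X$. Follow $f$, and then a path to $t$ within $A_t(W)$, until the first vertex $h$ of $A^*$. Then $h$ is the head of an arc of the minimal $s$--$t'$ cut $X^*$, so it reaches $t'$ in $G-R^*$. All tails of $X$ lie in $R^*$. Hence $s$ reaches $t'$ in $G-(X\setminus\{f\})$, and $X$ is a minimal $s$--$t'$ cut.
\end{proof}

Being guarded, on the other hand, can be lost. It is recovered by moving a whole path to the source side, as we describe next.

\subsection{Tracks and their fronts}

A \emph{start} is a pair $(X^0,e)$ where $X^0$ is tight, $e\in X^0$, the head $v_1$ of $e$ is neither $t$ nor $t'$, and $X^0\setminus\{e\}$ is guarded. We fix a start until the proof of Theorem~\ref{thm:cuts}. Let $R$ be the source side of $X^0$, and let $H=G-(X^0\setminus\{e\})$.

Let $Q$ be a path of $H$ that begins at $v_1$ and avoids $t$ and $t'$. The set $R\cup Q$ is rooted, and we put
\[
X(Q)=X_t(R\cup Q),\qquad A(Q)=A_t(R\cup Q).
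\]
The \emph{front} $F(Q)$ is the set of vertices that reach $z$ in $H-Q$. We use this notation for the empty path too, so that $Z\subseteq F(\emptyset)$. The first $j$ vertices of $Q$ form the path $Q_j$.

\begin{lemma}\label{lem:tails}
Let $Q$ be as above and let $\tau\in\{t,t'\}$. Every arc of $H$ that belongs to $X_\tau(R\cup Q)$ has its tail on $Q$ and is not an arc of $Q$. If $Q$ ends at $z$, then $X_\tau(R\cup Q)$ is guarded.
\end{lemma}

\begin{proof}
The head of an arc of this cut is not on $Q$, so the arc is neither $e$ nor an arc of $Q$. If its tail is in $R$, then it belongs to $X_\tau(R)=X^0$, and so it is not in $H$. For the second statement, follow a path of $H$ from $u\in Z$ to $z$ until it meets $Q$, and continue along $Q$. No arc of the cut is used.
\end{proof}

\begin{definition}
Such a path $Q=v_1\dots v_i$ is a \emph{track} if $X(Q_j)$ is tight for $1\le j\le i$, and if $v_{j+1}\in F(Q_j)$ and $X(Q_j)\notin\M$ for $1\le j<i$. It is \emph{closed} if $X(Q)\in\M$, and \emph{open} otherwise.

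A \emph{continuation} of a track $Q$ is a possibly empty path $C$ such that $QC$ is a path of $H$ that ends at $z$, avoids $t$ and $t'$, and satisfies $x\in A(QC)$.
\end{definition}

To \emph{examine} a closed track is to output $X(Q)$. To examine an open track is to compute greedily a set $M(Q)\in\M$ contained in $X(Q)$, and to output it. A track will only be examined after its non-empty proper prefixes. Recall that $k$ is the number of distinct sets output so far.

\begin{lemma}\label{lem:fronts}
At any moment, the examined open tracks have at most $(2k+1)^2$ distinct fronts.
\end{lemma}

\begin{proof}
Let $Q=v_1\dots v_i$ be open and let $M=M(Q)$. By Observation~\ref{obs:M}, some $u\in Z$ does not reach $z$ in $G-M$. Let $U$ be the set reached by $u$ in $G-M$. By Lemma~\ref{lem:tails}, the paths of $H-Q$ avoid $M$. Hence $U\cap F(Q)=\emptyset$, and in particular $u\notin F(Q)$.

Let $j\ge1$ be the least index with $u\notin F(Q_j)$. A path from $u$ to $z$ in $H-Q_{j-1}$ must contain $v_j$. Its vertices before $v_j$ are outside $F(Q_j)$, whereas $v_{j+1},\dots,v_i$ are in $F(Q_j)$. So none of its vertices before $v_j$ is on $Q$. Lemma~\ref{lem:tails} now gives $v_j,\dots,v_i\in U$.

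Thus $F(Q_{j-1})\setminus U$ contains $F(Q)$ and is disjoint from $Q$. It follows that $F(Q)$ is the set of vertices that reach $z$ in $H[F(Q_{j-1})\setminus U]$. In other words, $F(Q)$ is determined by $F(Q_{j-1})$ and the pair $(M,u)$.

The path $Q_{j-1}$ is empty or is an examined open track, and its front misses fewer vertices of $Z$ than $F(Q)$ does. As $|Z|\le2$, induction shows that $F(Q)$ is determined by a sequence of at most two pairs $(M,u)$, in which each $M$ has been output.
\end{proof}

\subsection{Completing a track}

Open tracks may have far more cuts than fronts. We will only pursue those that can be completed.

\begin{lemma}\label{lem:complete}
There is a procedure that, given an examined open track $Q$, either fails or returns a sink $\tau\in\{t,t'\}$ and a path $C'\subseteq F(Q)$ with the following properties: $QC'$ is a path of $H$ avoiding $t$ and $t'$, and $X_\tau(R\cup QC')$ belongs to $\M$ and has been output. It does not fail if $Q$ has a continuation. At any moment, its elapsed time is polynomial in $n$ and $k$.
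\end{lemma}

\begin{proof}
Suppose first that $t\ne t'$, so that $x=t$. A graph search finds a continuation $C'$ if there is one. Put $W=R\cup QC'$, and choose $\tau$ so that $X_\tau(W)$ does not properly contain the cut for the other sink. By Observation~\ref{obs:cut}, every blocking subset of $X_\tau(W)$ contains $X_t(W)$ or $X_{t'}(W)$. So $X_\tau(W)$ is a minimal blocking set. It is guarded by Lemma~\ref{lem:tails}, and hence belongs to $\M$. We output it.

Suppose now that $t=t'$. The \emph{labels} of an open track $Q'$ with last vertex $v$ are the triples $(F(Q'),v,y)$ with $y\in A(Q')$. We keep a set of open tracks, initially $\{Q\}$. For each kept track, we examine all its one-vertex extensions that are tracks. If one is closed, we return its part after $Q$. An open one is kept if it has a label that no kept track has yet. We fail when nothing is left to examine. By Lemma~\ref{lem:fronts}, at most $n^2(2k+1)^2$ tracks are kept, which gives the time bound.

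Correctness rests on the following claim.
\begin{quote}
If an open track $Q'$ has a continuation $C$, then it has a label such that $C$ is a continuation of every open track with that label.
\end{quote}
Write $F=F(Q')$, and note that $C\subseteq F$. Take a path $\pi$ from $x$ to $t$ in $G[A(Q'C)]$. Let $y$ be its first vertex outside $F$, or $y=t$ if there is none. Let $Q''$ be an open track with the label given by $y$. Then $Q''$ is disjoint from $F$, so $Q''C$ is a path, and the vertices of $\pi$ before $y$ avoid $R\cup Q''C$.

If $y=t$, this proves $x\in A(Q''C)$. Otherwise, $y$ reaches $t$ by a path in $G[A(Q'')]$, which is a subgraph of $H-Q''$. This path avoids $F=F(Q'')$, because $y\notin F$. It therefore avoids $C$, and again $x\in A(Q''C)$. The claim follows.

Assume that $Q$ has a continuation and that the procedure fails. Choose a kept track with a continuation $C$ that is as short as possible. If $C$ were empty, the cut of this track would be tight and guarded, so the track would be closed. Hence we can append the first vertex of $C$, and we obtain an examined open track with a shorter continuation. Each of its labels belongs to some kept track. By the claim, some kept track has this shorter continuation, a contradiction.
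\end{proof}

A successful completion retains the information that the front forgets.

\begin{lemma}\label{lem:recover}
If the procedure returns $(\tau,C')$ on $Q$, then $X(Q)$ is determined by $\tau$, the cut $X_\tau(R\cup QC')$, the front $F(Q)$, and at most one vertex.
\end{lemma}

\begin{proof}
Since $X(Q)$ is tight, Observation~\ref{obs:cut} gives $X(Q)=X_\tau(R\cup Q)$. It is thus enough to recover $A=A_\tau(R\cup Q)$. The given cut determines $A'=A_\tau(R\cup QC')$. If $C'$ avoids $A$, then $A=A'$. Otherwise let $p$ be the last vertex of $C'$ in $A$, and let $A_p$ be the set of vertices that reach $p$ in $G[A_\tau(R)\cap F(Q)]$. We show that $A=A'\cup A_p$.

Both $A'$ and $A_p$ are contained in $A$. Conversely, let $w\in A\setminus A'$. A path from $w$ to $\tau$ in $G[A]$ meets $C'$ at some vertex $p'$, which is not after $p$. The only arc of $H$ entering $A_\tau(R)$ is $e$, and its head is not on $C'$. So the part of $C'$ from $p'$ to $p$ stays in $A_\tau(R)$. Hence $w$ reaches $p$ in $G[A_\tau(R)\setminus Q]$, which is a subgraph of $H-Q$. As $p\in F(Q)$, all vertices on the way belong to $F(Q)$. Therefore $w\in A_p$.
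\end{proof}

\subsection{The enumeration}

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
We maintain a pool of tight cuts. It initially contains $X_t(\{s\})$ if this cut is tight, and we output this cut if it belongs to $\M$. For each start $(X^0,e)$ with $X^0$ in the pool, we perform the following search once.

The \emph{state} of a track $Q$ consists of $X(Q)$, $F(Q)$ and its last vertex. We begin by examining the path $v_1$, if it is a track. When the search examines a closed track, it adds its cut to the pool. When it examines an open track whose state differs from those of all tracks expanded so far in this search, it calls Lemma~\ref{lem:complete}. If the call succeeds, the track is \emph{expanded}: the search examines all its one-vertex extensions that are tracks.

\emph{Running time.}
The pool has at most $k+1$ members. By Lemmas~\ref{lem:fronts} and~\ref{lem:recover}, each search has expanded $O(n^2(k+1)^3)$ tracks. Each expansion causes at most $n$ examinations and calls. So the elapsed time is polynomial in $n$ and $k$.

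\emph{Completeness.}
The set $A(Qv)$ consists of the vertices that reach $t$ in $G[A(Q)\setminus\{v\}]$. Likewise, $F(Qv)$ consists of those that reach $z$ in $H[F(Q)\setminus\{v\}]$. Hence open tracks with the same state have the same continuations, and their one-vertex extensions have the same states.

Let $X^*$ be guarded and tight, with source side $R^*$. Fix an in-arborescence $\T$ of $G-X^*$, directed towards $z$ and containing $Z$. Call a cut \emph{good} if it equals $X_t(W)$ for some rooted $W\subseteq R^*$ and contains at most one arc of $\T$. Good cuts are tight by Lemma~\ref{lem:below}. The cut $X_t(\{s\})$ is good, since $s$ has at most one outgoing arc in $\T$.

It suffices to show that if a good cut $X^0\ne X^*$ is in the pool, then so is a good cut with a smaller sink side. Let $e$ be the arc of $\T$ in $X^0$ if there is one, and any arc of $X^0\setminus X^*$ otherwise. The source side $R$ of $X^0$ lies in $R^*$, and $e\notin X^*$. So the head $v_1$ of $e$ is in $R^*$. As $X^0\setminus\{e\}$ avoids $\T$, the pair $(X^0,e)$ is a start, and $\T\subseteq H$.

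Let $P$ be the path of $\T$ from $v_1$ to $z$, or the single vertex $v_1$ if $v_1$ is not in $\T$. Then $P\subseteq R^*$. Let $Q$ be a non-empty prefix of $P$. By Lemma~\ref{lem:tails}, the only arc of $\T$ that can belong to $X(Q)$ is the one leaving the last vertex of $Q$. So $X(Q)$ is good. Moreover $X(P)$ avoids $\T$, so it is guarded and belongs to $\M$.

Take the shortest non-empty prefix $Q$ with $X(Q)\in\M$. It is a closed track. Each of its non-empty proper prefixes is an open track, with the rest of $P$ as a continuation. By induction on the length, each of these prefixes has the state of an expanded track. Hence $X(Q)$ enters the pool. Its sink side is contained in that of $X^0$ and misses $v_1$, as required.
\end{proof}

\section{Maximal satisfiable subformulas in 2-CNF}\label{sec:2cnf}

We now apply Theorem~\ref{thm:cuts} to elementary instances. Together with Theorem~\ref{thm:reduction}, this proves Theorem~\ref{thm:main}.

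\begin{proof}[Proof of Proposition~\ref{prop:elem}]
If $\Psi$ is satisfiable, we output $\emptyset$ and stop, so assume that it is not. For $X\subseteq E$, the formula $\Psi\setminus X$ is satisfiable exactly when $a$ or $b$ is safe in it. Also, $b$ is safe exactly when it fails to reach some vertex of $K$ in $E\setminus X$.

Let $E_b$ be the set of arcs whose tails are reached by $b$ in $E$. Define
\[
\C=\{X\subseteq E : \Psi\setminus(X\cap E_b)\text{ is satisfiable}\}.
\]
The family $\M$ of its minimal members consists of minimal correction sets of $\Psi$. Deleting $X$ and deleting $X\cap E_b$ have the same effect on the set reached by $b$. So $\C$ contains every set whose deletion makes $b$ safe.

Let $X^*$ be a candidate. It is a minimal set whose deletion makes $b$ safe. It is therefore a minimal $b$--$v$ cut for every $v\in K$ that it separates from $b$. Since $\Psi\setminus X^*$ entails $b$, there is a set $J\in\{\{b\},K,K'\}$ all of which is reached by $a$ in $E\setminus X^*$. Note the following fact.
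\begin{quote}
$(*)$ If $X\in\C$ and $a$ reaches all of $J$ in $E\setminus(X\cap E_b)$, then deleting $X$ makes $b$ safe.
\end{quote}
We distinguish cases. Each gives a constant number of runs, specified without knowledge of $X^*$, and the algorithm performs all those runs whose hypotheses can be met.

\smallskip\noindent\emph{Case 1: $X^*$ separates exactly one vertex $v$ of $K$ from $b$.}
Let $w$ be the other vertex of $K$, or $w=b$ if $K=\{v\}$. Apply Theorem~\ref{thm:cuts} to $E$ with all arcs reversed, and with
\[
s=v,\qquad t=t'=b,\qquad x=w,\qquad z=a,\qquad Z=J.
\]
A set is blocking exactly when its deletion makes $b$ safe. So (C1) holds, and (C2) follows from $(*)$. The cut $X^*$ is guarded and tight, and is therefore output.

\smallskip\noindent\emph{Case 2: $K$ has two vertices $t,t'$, both separated from $b$, and $J\ne K$.}
Use the digraph $E$ itself, with $s=b$, $x=t$ and $Z=\{a\}$. Again the blocking sets are those that make $b$ safe, and $X^*$ is tight.

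If $J=\{b\}$, take $z=b$. Otherwise $J=K'\ne K$. Write $K'=\{z,z'\}$, possibly with $z=z'$, so that $b$ does not reach $z'$ in $E$. We make this run only if $a$ reaches $z'$ in $E$, and a path from $a$ to $z'$ then uses no arc of $E_b$. For both choices of $J$, the hypothesis of $(*)$ holds for every guarded member of $\C$. This gives (C2). As $X^*$ is guarded, it is output.

\smallskip\noindent\emph{Case 3: $K$ has two vertices $t,t'$, both separated from $b$, and $J=K$.}
Keep $s=b$ and $x=t$, and let $R^*$ be the source side of $X^*$. The paths from $a$ to $t$ and $t'$ in $E\setminus X^*$ avoid $R^*$. For every rooted $W\subseteq R^*$, they thus avoid $X_t(W)$, which is tight by Lemma~\ref{lem:below}. By $(*)$, this cut belongs to $\M$.

So we start from $X_t(\{b\})$ and only keep cuts that belong to $\M$. From a kept cut $X$ with source side $R$, we generate $X_t(R\cup\{v\})$ for each head $v\notin K$ of an arc of $X$. This takes polynomial time per kept cut. If $R\subseteq R^*$ and $X\ne X^*$, then any arc of $X\setminus X^*$ has its head $v$ in $R^*$. The corresponding cut is kept, its source side lies in $R^*$, and its sink side is smaller. Hence $X^*$ is reached.
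\end{proof}

\section{Variants of 2-CNF formulas}\label{sec:variants}

In this section, negative clauses may have any size. The cuts that arise have a single source, but arbitrarily many terminals.

\subsection{Separating a source from some terminal}

Let $G$ be a digraph with a source $s$ and a vertex set $K$. A \emph{$K$-cut} is a set $X$ of arcs such that $s$ fails to reach some vertex of $K$ in $G-X$. For undirected graphs, minimal $K$-cuts were enumerated by Provan and Shier~\cite{PS96}. We need the directed version.

\begin{theorem}\label{thm:Kcuts}
The minimal $K$-cuts of a digraph can be enumerated in incremental polynomial time.
\end{theorem}

We may assume that $\emptyset$ is not a $K$-cut. We may also delete the vertices that $s$ does not reach. Write $\delta(U)$ for the set of arcs entering $U$. For $U$ avoiding $s$, let $\cl(U)$ consist of $U$ and the vertices that $s$ does not reach in $G-U$. For a minimal $K$-cut $M$, let $U(M)$ be the set of vertices that $s$ does not reach in $G-M$. Then $M=\delta(U(M))$.

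A \emph{seed} is a pair $(U,h)$ with $h\ne s$, of one of two kinds. Either $U=\emptyset$ and $h\in K$, or $U=U(M)$ for a minimal $K$-cut $M$ and $h$ is the tail of an arc of $M$. In both cases $s$ reaches every vertex of $G-U$ within $G-U$. Let $\SC(U,h)$ be the family of vertex sets $C$ of $G-U-s$ such that:
\begin{itemize}
\item $h\in C$ and $G[C]$ is strongly connected;
\item every in-neighbor of $C$ outside $U\cup C$ is reached by $s$ in $G-(U\cup C)$.
\end{itemize}

\begin{lemma}\label{lem:strong}
The family $\SC(U,h)$ can be enumerated in incremental polynomial time. If for each of its members $C$ we choose a minimal $K$-cut $M_C\subseteq\delta(\cl(U\cup C))$, then these cuts are pairwise distinct.
\end{lemma}

\begin{proof}
Work in $G-U$. The strong component of $h$ in $G-U-s$ belongs to $\SC(U,h)$ and contains all other members. Given a member $C$ and the head $v\ne h$ of an arc entering $C$, let $C'$ be the strong component of $h$ in $G[C\setminus\{v\}]$. Then $C'$ is a member too. Indeed, if $w\in C\setminus C'$ is an in-neighbor of $C'$, then a path from $v$ to $w$ in $G[C]$ avoids $C'$, as otherwise $w$ would be in $C'$.

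Every member $C^*$ is reached by such steps. If $C\supsetneq C^*$, then $C^*$ has an in-neighbor in $C\setminus C^*$, and $s$ reaches it while avoiding $C^*$. The first vertex of $C$ on that path is a choice of $v$ for which $C^*\subseteq C'$.

For the second statement, let $Y$ be the set of arcs of $G-U$ entering $C$. Then $M_C\subseteq\delta(U)\cup Y$. Suppose that $M_C$ misses an arc of $Y$. Then $s$ reaches all of $C$ in $G-M_C$, so by minimality $M_C\subseteq\delta(U)$. This is impossible if $U=\emptyset$. Otherwise it forces $M_C=\delta(U)$, yet $\delta(U)$ has an arc with tail $h$ and $M_C$ has none. Hence $Y=M_C\setminus\delta(U)$. Finally, $C$ is the set of vertices that reach $h$ in $G-U-Y$, so $M_C$ determines $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kcuts}]
We process the seeds with $U=\emptyset$ and the seeds arising from the cuts found so far. For each one, we list $\SC(U,h)$ and output the cuts $M_C$ as we go. By Lemma~\ref{lem:strong}, this runs in incremental polynomial time.

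Let $X^*$ be a minimal $K$-cut and put $A=U(X^*)$. Call $U\subseteq A$ \emph{convex} if every walk of $G[A]$ with both ends in $U$ stays in $U$. For non-empty $U\subseteq A$, let $\rho(U)$ be the set of vertices of $A\setminus U$ that reach $U$ in $G[A]$. Let $\rho(\emptyset)$ be the set of vertices that reach a fixed vertex $h_0\in K\cap A$ in $G[A]$.

Suppose that $U$ is convex, that it is empty or equal to $U(M)$ for a found cut $M$, and that $\rho(U)\ne\emptyset$. We show that the algorithm finds a cut $M'$ with $U(M')$ convex and $\rho(U(M'))\subsetneq\rho(U)$. This suffices. Indeed, starting from $U=\emptyset$, we arrive at a found cut $M$ with $\rho(U(M))=\emptyset$. Then $M\subseteq\delta(A)=X^*$, so $M=X^*$.

Let $C$ be a strong component of $G[\rho(U)]$ with no arc to another component. It contains $h_0$ if $U=\emptyset$, and the tail of an arc entering $U$ otherwise. Call this vertex $h$. Put $U_1=\cl(U\cup C)$, which is contained in $A$. Every vertex of $U_1\setminus U$ is reached from $C$ within $U_1\setminus U$: take a path from $s$ in $G-U$ and consider its part after its last visit to $C$. An in-neighbor of $C$ in $U_1\setminus U$ therefore belongs to $C$. Hence $C\in\SC(U,h)$.

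Every arc entering $U_1$ has its head in $U\cup C$, so $\rho(U_1)\subseteq\rho(U)\setminus C$. No walk of $G[A]$ leads from $U\cup C$ to $\rho(U)\setminus C$, by the convexity of $U$ and the choice of $C$. The same is then true of walks from $U_1$, so $U_1$ is convex.

Finally, let $M'=M_C$ and $U'=U(M')\subseteq U_1$. Since $\delta(U')\subseteq\delta(U_1)$, there is no arc from $U_1\setminus U'$ to $U'$. By the convexity of $U_1$, every walk of $G[A]$ from $U_1$ to $U'$ thus lies in $U'$. So $U'$ is convex and $\rho(U')\subseteq\rho(U_1)$, as required.
\end{proof}

\subsection{Implications and negative clauses}

\begin{proof}[Proof of Theorem~\ref{thm:ihs}]
Introduce a new variable $s$, and replace each positive unit clause $v$ by the arc $sv$. The satisfiable subformulas become the subformulas of the resulting formula $\Phi$ in which $s$ is safe.

We first record $E(\Phi)$. Then, for each listed solution $S$, each negative clause $K\notin S$, and each minimal $K$-cut $X$ of $E(S)$, we record $(S\setminus X)+K$. The variable $s$ is safe in this formula. By Observation~\ref{obs:sub} applied to $E(S)+K$, distinct cuts $X$ give distinct solutions. So Theorem~\ref{thm:Kcuts} yields incremental polynomial time.

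Let $S^*$ be a solution, with negative clauses $K_1,\dots,K_r$. The set $E(S^*)$ is covered. Suppose that a listed solution $S$ contains $E(S^*)\cup\{K_1,\dots,K_{j-1}\}$ but not $K_j$. Then $E(S)\setminus E(S^*)$ is a $K_j$-cut of $E(S)$, and so it contains a minimal one. The corresponding record covers $E(S^*)\cup\{K_1,\dots,K_j\}$. By induction, $S^*$ is listed.
\end{proof}

\section{Limits of tractability}\label{sec:limits}

\subsection{Guarded cuts cannot be listed on their own}

The additional outputs allowed in Theorem~\ref{thm:cuts} are needed. Take $t=t'$ and $Z=\{s\}$. A guarded tight cut has a path from $s$ to $z$ in its source side, and a path from $x$ to $t$ in its sink side. Conversely, if two such paths are vertex-disjoint and $Q$ is the first one, then $X_t(Q)$ is guarded and tight. Deciding whether a guarded tight cut exists is therefore the directed two disjoint paths problem, which is $\mathsf{NP}$-complete~\cite{FHW}.

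\subsection{Horn clauses with three literals}

The intractability of Horn formulas is a theorem of Defrain, Jazeron and Makino~\cite{DJM}. The version below is the one that our classification needs. It uses the forbidden pairs of Gabow, Maheshwari and Osterweil~\cite{GMO}. A long clause is replaced by short ones that only add singleton solutions, as Kurita and Mann~\cite{KM} do for separators in directed hypergraphs.

\begin{proposition}\label{prop:horn}
Unless \PNP, there is no output-polynomial algorithm for the MSSs of formulas with clause types $(1,0)$, $(0,1)$, $(1,1)$ and $(1,2)$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a non-empty CNF formula in which every variable occurs with both signs. We build a digraph $D$ by arranging gadgets in a ring, with a junction vertex between consecutive gadgets. The gadget of a variable has two parallel paths, one per truth value. Each path has one vertex for every occurrence that this value falsifies. The gadget of a clause has parallel one-vertex paths, one per occurrence in the clause. The two vertices created for an occurrence form a \emph{pair}. Pairs are disjoint, and $\varphi$ is satisfiable exactly when $D$ has a cycle that includes no pair.

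Let $v_1,\dots,v_N$ be the vertices of $D$. For each pair $\{w,w'\}$, create a variable $z_w=z_{w'}$. The formula $\Phi$ has the following clauses:
\begin{itemize}
\item the unit clause $v$ for each vertex $v$;
\item the clause $w\to z_w$ for each paired vertex $w$;
\item for each arc $pw$, the clause $p\wedge z_w\to w$ if $w$ is paired, and $p\to w$ otherwise;
\item the \emph{chain clauses} $v_1\to y_1$, $\;y_{i-1}\wedge v_i\to y_i$ for $2\le i\le N$, and $\neg y_N$.
\end{itemize}
This formula is unsatisfiable, and each chain clause is a minimal correction set by itself.

Let $X$ be any other minimal correction set, let $T$ be the least model of $\Phi\setminus X$, and put $A=V(D)\setminus T$. Then $A\ne\emptyset$, and $X$ is the set of clauses falsified by $T$. By minimality, for each $v\in A$, forward chaining in $\Phi\setminus X$ from $T\cup\{v\}$ derives all of $A$.

Suppose first that some $w\in A$ lies in a pair $\{w,w'\}$ with $z_w\notin T$. We claim that $A\subseteq\{w,w'\}$. Otherwise, start the chaining at some $v\in A\setminus\{w,w'\}$, and consider the first of $w,w',z_w$ to be newly derived. It is not $w$ or $w'$, as these require $z_w$. It is not $z_w$ either, since a clause with head $z_w$ and body in $T$ belongs to $X$. This contradiction proves the claim.

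Suppose instead that $z_w\in T$ for every paired $w\in A$. As $T$ is the least model, $A$ includes no pair. If $|A|\ge2$, each $w\in A$ is derived when we start from another vertex of $A$. The clause that derives it is not in $X$, so $w$ has an in-neighbor in $A$. Hence $A$ contains a cycle, and $\varphi$ is satisfiable.

Consequently, if $\varphi$ is unsatisfiable, then $A$ is always a single vertex or a pair. If a pair $\{w,w'\}$ avoids $A$, then $z_w\in T$, since otherwise $T\cup\{z_w\}$ would satisfy more clauses. So $X$ is determined by $A$ and the value of at most one further variable. There are thus at most $4N+1$ minimal correction sets, each with at most two positive unit clauses.

If $\varphi$ is satisfiable, let $A$ be the vertex set of a cycle that includes no pair. Let $X$ consist of the unit clauses of $A$ and the clauses of the arcs entering $A$. Then $\Phi\setminus X$ derives every $z_w$ and no vertex of $A$. Restoring any clause of $X$ derives the whole cycle, and then $y_N$. So $X$ is a minimal correction set with at least three positive unit clauses.

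To decide $\varphi$, run an output-polynomial algorithm for the time it needs on $4N+1$ solutions. If it does not stop, then $\varphi$ is satisfiable. If it stops, its output tells the two cases apart.
\end{proof}

\subsection{The classification}

We use the following consequence of Schaefer's theorem~\cite{Schaefer}. Satisfiability is $\mathsf{NP}$-complete for a closed set of types that contains $(1,0)$, $(0,1)$, a type with $p\ge2$, a type with $q\ge2$, and a type with $p+q\ge3$.

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
In case~(i), every formula is satisfiable. Cases~(ii) and~(iii) follow from Theorems~\ref{thm:main} and~\ref{thm:ihs}, after negating all variables if necessary.

Assume that none of these cases applies. Since (i) fails and $\Gamma$ is closed, it contains $(1,0)$ and $(0,1)$. If all types have $p\le1$, then the failure of~(iii) gives a type $(1,q)$ with $q\ge2$. So $\Gamma$ contains $(1,1)$ and $(1,2)$, and Proposition~\ref{prop:horn} applies. The case where all types have $q\le1$ is symmetric.

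In the remaining case, as (ii) fails, satisfiability is $\mathsf{NP}$-complete. A formula is satisfiable exactly when it is its own unique MSS, so an output-polynomial algorithm would decide satisfiability in polynomial time.
\end{proof}

\section{Directions for further research}\label{sec:concl}

We have shown that the MSSs of a 2-CNF formula can be enumerated in incremental polynomial time, and have classified the problem for all closed sets of clause types. We made no attempt to optimize the degrees of the polynomials. Our algorithms store all the solutions they find. We leave open whether polynomial delay or polynomial space can be achieved.

A second direction concerns formulas in which some clauses are hard, in the sense that they may not be deleted. The proof of Lemma~\ref{lem:forced} removes all negative clauses before restoring them one at a time, so it does not apply in that setting.

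Finally, one may ask for a classification over arbitrary Boolean constraint languages, where a constraint is a conjunction of clauses that is kept or deleted as a whole. Theorem~\ref{thm:dich} and the results of~\cite{CDOV} treat the cases where each constraint is a single clause or a single linear equation.

\begin{thebibliography}{99}

\bibitem{BBC} K.~B\'erczi, E.~Boros, O.~\v{C}epek, K.~Elbassioni, P.~Ku\v{c}era, and K.~Makino. Generating clause sequences of a CNF formula. \emph{Theoretical Computer Science}, 856, 2021.

\bibitem{BDHPR} M.~Bonamy, O.~Defrain, M.~Heinrich, M.~Pilipczuk, and J.-F.~Raymond. Enumerating minimal dominating sets in $K_t$-free graphs and variants. \emph{ACM Transactions on Algorithms}, 16(3), 2020.

\bibitem{CDOV} N.~Creignou, O.~Defrain, F.~Olive, and S.~Vilmin. On the enumeration of signatures of XOR-CNF's. In \emph{WADS 2025}. Full version: arXiv:2402.18537.

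\bibitem{DJM} O.~Defrain, C.~Jazeron, and K.~Makino. A note on the intractability of enumerating the maximal satisfiable subformulas of a Horn expression. arXiv:2611.14471, 2026.

\bibitem{EGM} T.~Eiter, G.~Gottlob, and K.~Makino. New results on monotone dualization and generating hypergraph transversals. \emph{SIAM Journal on Computing}, 32(2), 2003.

\bibitem{FHW} S.~Fortune, J.~Hopcroft, and J.~Wyllie. The directed subgraph homeomorphism problem. \emph{Theoretical Computer Science}, 10(2), 1980.

\bibitem{GMO} H.~N.~Gabow, S.~N.~Maheshwari, and L.~J.~Osterweil. On two problems in the generation of program test paths. \emph{IEEE Transactions on Software Engineering}, 2(3), 1976.

\bibitem{JYP} D.~S.~Johnson, M.~Yannakakis, and C.~H.~Papadimitriou. On generating all maximal independent sets. \emph{Information Processing Letters}, 27(3), 1988.

\bibitem{KBB} L.~Khachiyan, E.~Boros, K.~Borys, K.~Elbassioni, V.~Gurvich, and K.~Makino. Generating cut conjunctions in graphs and related problems. \emph{Algorithmica}, 51(3), 2008.

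\bibitem{KM} K.~Kurita and K.~Mann. On the complexity of hyperpath and minimal separator enumeration in directed hypergraphs. In \emph{WALCOM 2026}. arXiv:2507.07528.

\bibitem{LLR} E.~L.~Lawler, J.~K.~Lenstra, and A.~H.~G.~Rinnooy Kan. Generating all maximal independent sets: NP-hardness and polynomial-time algorithms. \emph{SIAM Journal on Computing}, 9(3), 1980.

\bibitem{LS} M.~H.~Liffiton and K.~A.~Sakallah. Algorithms for computing minimal unsatisfiable subsets of constraints. \emph{Journal of Automated Reasoning}, 40(1), 2008.

\bibitem{PS17} R.~Pe\~naloza and B.~Sertkaya. Understanding the complexity of axiom pinpointing in lightweight description logics. \emph{Artificial Intelligence}, 250, 2017.

\bibitem{PS96} J.~S.~Provan and D.~R.~Shier. A paradigm for listing $(s,t)$-cuts in graphs. \emph{Algorithmica}, 15(4), 1996.

\bibitem{Reiter} R.~Reiter. A theory of diagnosis from first principles. \emph{Artificial Intelligence}, 32(1), 1987.

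\bibitem{Schaefer} T.~J.~Schaefer. The complexity of satisfiability problems. In \emph{STOC 1978}.

\bibitem{SS} B.~Schwikowski and E.~Speckenmeyer. On enumerating all minimal solutions of feedback problems. \emph{Discrete Applied Mathematics}, 117, 2002.

\end{thebibliography}

\end{document}
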